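\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\G}{\mathscr{G}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Pa}{\mathscr{P}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\mob}{mob}

\begin{document}

\title{An Elementary Proof of the Renewal-type Limit Theorem
for Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinai and Ulcigrai proved that the first continued fraction denominator larger
than $R$, divided by $R$, has a limiting distribution jointly with the entries
leading up to it. We give a short proof, valid for every absolutely continuous
probability measure. For Lebesgue measure the theorem is known to reduce to a
count of coprime pairs. We observe that the general case follows from this one,
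because after a large entry the expansion starts afresh from almost exactly
Lebesgue measure. The proof uses neither ergodic theory nor exponential sums.
\end{abstract}

\section{Introduction.}

\subsection{Main Result.}
Write an irrational $\alpha\in(0,1)$ as
\[
\alpha=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}=[a_1,a_2,\dots],
\qquad a_n\in\mathbb{N}_+,
\]
and let $p_n/q_n=[a_1,\dots,a_n]$, in lowest terms. For $R\geq1$ put
\[
n_R=\min\{n : q_n>R\}.
\]
Let $\lambda$ be Lebesgue measure on $(0,1)$. We give a new proof of the
following theorem of Sinai and Ulcigrai \cite{SU}.

\begin{teo}\label{main}
Let $\mu$ be a probability measure on $(0,1)$ which is absolutely continuous
with respect to $\lambda$, for instance the Gauss measure
$\mathrm{d}\alpha/((1+\alpha)\ln2)$. For each $N\geq0$ there is a probability
measure $P_N$ on $(1,\infty)\times\mathbb{N}_+^N$, independent of $\mu$, such
that
\begin{equation}\label{limiting}
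\begin{split}
\lim_{R\to\infty}\mu\Big\{\alpha : a<\frac{q_{n_R}}{R}<b,\ \
& a_{n_R-k}=c_k\ \text{for }0\leq k<N\Big\}\\
&=P_N\big((a,b)\times\{(c_0,\dots,c_{N-1})\}\big)
\end{split}
\end{equation}
whenever $1\leq a<b$ and $c_0,\dots,c_{N-1}\in\mathbb{N}_+$.
\end{teo}

We count the condition on the entries as false when $n_R<N$. This convention
does not affect the limit, since $n_R\to\infty$ for every $\alpha$.

The proof also gives the value of the limit. Consider the open interval
\begin{equation}\label{J}
J=\{[c_0,\dots,c_{N-2},c_{N-1}+t] : 0<t<1\},
\end{equation}
with $J=(0,1)$ if $N=0$. Then the limit in \eqref{limiting} equals
\begin{equation}\label{explicit}
\frac{12}{\pi^2}\int_a^b
\bigg(\int_{J\cap(0,1/y)}\frac{\mathrm{d}s}{1+s}\bigg)\frac{\mathrm{d}y}{y}.
\end{equation}

\subsection{Applications and earlier proofs.}
Theorem \ref{main} has been applied to Frobenius numbers \cite{BS,SSU} and to
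Birkhoff sums of non-integrable functions over rotations \cite{SU2}. Analogues
for other types of continued fractions are proved in \cite{Ce,BV}.

In \cite{SU} the theorem is proved for the Gauss measure, and the extension to
other densities is remarked upon. The authors approximate $\ln q_n$ by Birkhoff
sums over the natural extension of the Gauss map and localize to cylinders.
They then apply mixing of a special flow, which they obtain from its stable and
unstable foliations and the theory of $K$-flows.

Ustinov \cite{Us} found the limit explicitly by an arithmetic method, which is
also presented by Shur, Sinai and Ustinov in \cite[\S3]{SSU}. For $\mu=\lambda$
this method needs only M\"obius inversion \cite[Proposition 1]{SSU}, because
the length of a cylinder depends on $q_{n-1}$ and $q_n$ alone. For other
measures, including the Gauss measure, the position $p_n/q_n$ of the cylinder
matters as well, and it is tied to $q_{n-1}$ by the congruence
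$p_nq_{n-1}\equiv\pm1 \pmod{q_n}$. In \cite[Proposition 3]{SSU} this difficulty
is overcome with Estermann's bound for Kloosterman sums. That proposition treats
$\lambda$ restricted to an interval, from which general densities follow by
approximation.

We take the count for $\mu=\lambda$ from Ustinov, and the limit law we obtain
is the one he computed. Our contribution is the passage from $\lambda$ to $\mu$,
where Lemma \ref{restart} takes the place of both mixing and Kloosterman sums.
Restarting a process at a suitable random time is a classical device of renewal
theory. The conclusion also resembles Eagleson's theorem on changing the
measure in a limit theorem (see \cite{Ea,Go}). That theorem, however, concerns
quantities which are asymptotically invariant under the dynamics, whereas here
deleting entries rescales $R$.

\subsection{Outline.}
Suppose that $a_1,\dots,a_m$ are given and that $a_m$ is large. Then the tail
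$\beta=[a_{m+1},a_{m+2},\dots]$ is almost uniformly distributed, and the ratio
$q_{m+j}(\alpha)/(q_m\,q_j(\beta))$ is close to $1$ for all $j\geq 0$. So the
conditional problem at level $R$ is almost the Lebesgue problem at level
$R/q_m$, whose limit does not depend on $q_m$. Stopping at the first large
entry cuts $(0,1)$ into short intervals of this kind, and the measure $\mu$
essentially only assigns weights to them.

The facts about continued fractions that we need are listed in
\S\ref{definitions}. The comparison above is made precise in \S\ref{reduction},
and Theorem \ref{main} is deduced in \S\ref{existence}. The count for Lebesgue
measure is proved in \S\ref{counting}.

\section{Definitions.}\label{definitions}
Everything in this section is textbook material; see \cite{Kh} and
\cite[Chapter X]{HW}.

\subsection{Convergents.}
With $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$, we have for $n\geq1$
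\begin{equation}\label{recursion}
p_n=a_np_{n-1}+p_{n-2},\qquad q_n=a_nq_{n-1}+q_{n-2}.
\end{equation}
Induction gives $0\leq p_n\leq q_n$, $q_{n-1}\leq q_n$ and
$|p_nq_{n-1}-p_{n-1}q_n|=1$ for $n\geq0$, as well as
\begin{equation}\label{mirror}
\frac{q_{n-1}}{q_n}=[a_n,a_{n-1},\dots,a_1],\qquad n\geq1.
\end{equation}
Every rational number in $(0,1)$ has exactly two finite expansions, of the form
$[d_1,\dots,d_r]$ and $[d_1,\dots,d_r-1,1]$ with $d_r\geq2$.

\subsection{Gauss map and cylinders.}
The Gauss map is the shift $\G[a_1,a_2,\dots]=[a_2,a_3,\dots]$. A
\emph{cylinder} $\Ci$ of rank $m$ is the set of irrationals with prescribed
entries $a_1,\dots,a_m$. It is parametrized by $\beta=\G^m\alpha$, which runs
over all irrationals in $(0,1)$:
\[
\alpha=\frac{p_m+p_{m-1}\beta}{q_m+q_{m-1}\beta},\qquad
\Big|\frac{\mathrm{d}\alpha}{\mathrm{d}\beta}\Big|
=\frac1{(q_m+q_{m-1}\beta)^2}.
\]
Thus $\Ci$ consists of the irrationals in an interval of length
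\begin{equation}\label{length}
\lambda(\Ci)=\frac1{q_m(q_m+q_{m-1})}.
\end{equation}
Let $\lambda_\Ci$ be normalized Lebesgue measure on $\Ci$. Under $\lambda_\Ci$,
the point $\beta$ has density
\begin{equation}\label{density}
\frac{1+s}{(1+s\beta)^2}\in\Big[\frac1{1+s},\,1+s\Big],
\qquad\text{where } s=\frac{q_{m-1}}{q_m}\leq\frac1{a_m}.
\end{equation}

\section{Reduction to Lebesgue measure.}\label{reduction}

\subsection{The pair of denominators around $R$.}
By \eqref{mirror}, the last entries can be read off from two consecutive
denominators. We therefore study the point
\[
Z_R(\alpha)=\Big(\frac{q_{n_R-1}}R,\frac{q_{n_R}}R\Big).
\]
Its limiting distribution will be the measure
\[
\mathrm{d}\nu=\frac{12}{\pi^2}\,\frac{\mathrm{d}x\ud y}{y(x+y)}
\qquad\text{on }\Omega=(0,1)\times(1,\infty).
\]
This is a probability measure, since integrating in $y$ leaves
$\frac{12}{\pi^2}\int_0^1\frac{\ln(1+x)}{x}\ud x=1$.

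By a \emph{test function} we mean a continuous $g:\mathbb{R}^2\to[0,1]$ whose
support is a compact subset of $\Omega$. Given such a $g$, write
$\nu(g)=\int g\ud\nu$ and
\begin{equation}\label{F}
F_R(\alpha)=g(Z_R(\alpha))
=\sum_{n\geq1}g\Big(\frac{q_{n-1}}R,\frac{q_n}R\Big).
\end{equation}
The second equality holds because the $n$th term vanishes unless
$q_{n-1}<R<q_n$, which forces $n=n_R$.

\begin{prop}\label{lebesgue}
For every test function $g$, we have $\int F_R\ud\lambda\to\nu(g)$ as
$R\to\infty$.
\end{prop}

\noindent This is a qualitative form of Ustinov's count. We prove it in
\S\ref{counting}.

\subsection{Restarting after a large entry.}
For $M\in\mathbb{N}_+$ put
\[
\omega_M=\sup\big\{|g(\theta x,\theta'y)-g(x,y)| :
x,y>0,\ \ 1\leq\theta,\theta'\leq1+1/M\big\}.
\]
The function $(u,v)\mapsto g(e^u,e^v)$ is continuous with compact support,
hence uniformly continuous. So $\omega_M\to0$ as $M\to\infty$.

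\begin{lemma}\label{restart}
If the last prescribed entry of a cylinder $\Ci$ is at least $M$, then
\[
\limsup_{R\to\infty}\Big|\int F_R\ud\lambda_\Ci-\nu(g)\Big|
\leq2\omega_M+\frac1M.
\]
\end{lemma}

\begin{proof}
Let $m$ be the rank of $\Ci$. The numbers $Q=q_m$ and $s=q_{m-1}/q_m\leq1/M$
are constant on $\Ci$. For $\alpha\in\Ci$ and $\beta=\G^m\alpha$ we have
\[
q_{m+j}(\alpha)=Q\,\big(q_j(\beta)+s\,p_j(\beta)\big),\qquad j\geq-1,
\]
because the two sides agree for $j=-1,0$ and satisfy the same recursion
\eqref{recursion}. Since $0\leq p_j\leq q_j$ for $j\geq0$, it follows that
\begin{equation}\label{ratio}
1\leq\frac{q_{m+j}(\alpha)}{Q\,q_j(\beta)}\leq1+\frac1M,\qquad j\geq0.
\end{equation}

Let $R\geq Q$, and compare the sums \eqref{F} for $F_R(\alpha)$ and
$F_{R/Q}(\beta)$. The first $m$ terms of the former vanish. For $j\geq1$, its
$(m+j)$th term differs from the $j$th term of the latter by at most $\omega_M$,
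by \eqref{ratio}. Each sum has at most one non-zero term, so
\[
|F_R(\alpha)-F_{R/Q}(\beta)|\leq2\omega_M.
\]
By \eqref{density}, the density of $\beta$ under $\lambda_\Ci$ differs from $1$
by at most $1/M$. As $0\leq F_{R/Q}\leq1$, we get
\[
\Big|\int F_R\ud\lambda_\Ci-\int F_{R/Q}\ud\lambda\Big|
\leq2\omega_M+\frac1M.
\]
Since $Q$ is fixed, the second integral tends to $\nu(g)$ by Proposition
\ref{lebesgue}.
\end{proof}

Let $\Pa_M$ be the family of cylinders, of all ranks $m\geq1$, for which
$a_1,\dots,a_{m-1}<M\leq a_m$.

\begin{lemma}\label{partition}
Up to a null set, $\Pa_M$ is a countable partition of $(0,1)$ into intervals of
length at most $1/M^2$.
\end{lemma}

\begin{proof}
The cylinders are disjoint, since $m$ is the first index with $a_m\geq M$. The
bound on their lengths follows from \eqref{length} and $q_m\geq a_m$. On an
arbitrary cylinder the density \eqref{density} is at least $1/2$. So the next
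entry is at least $M$, that is $\beta<1/M$, with conditional probability at
least $1/(2M)$. Hence
$\lambda\{a_1,\dots,a_m<M\}\leq(1-\frac1{2M})^m\to0$ as $m\to\infty$.
\end{proof}

\section{Existence of the limiting distribution.}\label{existence}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be the density of $\mu$, and let $\rho_M$ be obtained by averaging
$\rho$ over each cylinder of $\Pa_M$. Then $\|\rho-\rho_M\|_{L^1}\to0$ as
$M\to\infty$. For $\rho$ continuous on $[0,1]$, such as the Gauss density, this
is immediate from Lemma \ref{partition}. It extends to all $\rho$ because
continuous functions are dense in $L^1$ and averaging does not increase the
$L^1$ norm.

Fix a test function $g$. We have
$\rho_M\ud\lambda=\sum_{\Ci\in\Pa_M}\mu(\Ci)\ud\lambda_\Ci$, where the weights
$\mu(\Ci)$ sum to $1$. Therefore
\[
\Big|\int F_R\ud\mu-\nu(g)\Big|\leq\|\rho-\rho_M\|_{L^1}
+\sum_{\Ci\in\Pa_M}\mu(\Ci)\,\Big|\int F_R\ud\lambda_\Ci-\nu(g)\Big|.
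\]
Each term of the series is at most $\mu(\Ci)$, so its tails are small uniformly
in $R$ and we may apply Lemma \ref{restart} term by term. This gives
\[
\limsup_{R\to\infty}\Big|\int F_R\ud\mu-\nu(g)\Big|
\leq\|\rho-\rho_M\|_{L^1}+2\omega_M+\frac1M.
\]
Letting $M\to\infty$, we conclude that $\int g(Z_R)\ud\mu\to\nu(g)$.

It remains to put this in the form \eqref{limiting}. If $U\subset\mathbb{R}^2$
is open, the indicator of $U\cap\Omega$ is an increasing limit of test
functions. This gives the first of the inequalities
\begin{equation}\label{portmanteau}
\liminf_{R\to\infty}\mu\{Z_R\in U\}\geq\nu(U),\qquad
\limsup_{R\to\infty}\mu\{Z_R\in K\}\leq\nu(K).
\end{equation}
The second holds for every closed $K\subset\mathbb{R}^2$ by taking complements,
since $\nu$ is a probability measure.

Let $J$ be the interval \eqref{J}. Every expansion of a point of $J$ begins
with $c_0,\dots,c_{N-1}$, because the first $N$ remainders lie strictly between
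$0$ and $1$ and so leave no choice of entry. Conversely, a number with an
expansion beginning in this way lies in the closure $\overline J$. Hence, by
\eqref{mirror}, the event in \eqref{limiting} contains $\{Z_R\in U\}$ and is
contained in $\{Z_R\in K\}$, where
\[
U=\{(x,y) : a<y<b,\ x/y\in J\},\qquad
K=\{(x,y) : a\leq y\leq b,\ x/y\in\overline J\}.
\]
The set $K\setminus U$ lies in four lines, so $\nu(K)=\nu(U)$. By
\eqref{portmanteau}, the limit in \eqref{limiting} exists and equals $\nu(U)$.
The theorem thus holds with $P_N$ the image of $\nu$ under the almost
everywhere defined map
\[
(x,y)\mapsto\big(y,\,a_1(x/y),\dots,a_N(x/y)\big).
\]
The substitution $x=sy$ in $\nu(U)$ gives \eqref{explicit}.
\end{proof}

\section{Counting coprime pairs.}\label{counting}
We follow the count in \cite{Us} and \cite[Proposition 1]{SSU}. As no error
term is needed, Riemann sums suffice.

\begin{proof}[Proof of Proposition \ref{lebesgue}]
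Let $0<u<v$ be coprime integers. By \eqref{mirror}, a cylinder with entries
$a_1,\dots,a_n$ has $(q_{n-1},q_n)=(u,v)$ exactly when $[a_n,\dots,a_1]=u/v$.
So among all ranks there are exactly two such cylinders, and by \eqref{length}
each has length $1/(v(u+v))$. Put $h(x,y)=2g(x,y)/(y(x+y))$ for $x,y>0$, and
note that $h$ vanishes unless $x<y$. Integrating \eqref{F} term by term, we get
\[
\int F_R\ud\lambda=\frac1{R^2}\sum_{\substack{u,v\geq1\\ \gcd(u,v)=1}}
h\Big(\frac uR,\frac vR\Big).
\]
Let $\mob$ denote the M\"obius function. The indicator of $\gcd(u,v)=1$ is
$\sum_{d\mid\gcd(u,v)}\mob(d)$, so
\[
\int F_R\ud\lambda=\sum_{d\geq1}\frac{\mob(d)}{d^2}\,S\Big(\frac Rd\Big),
\qquad S(t)=\frac1{t^2}\sum_{u,v\geq1}h\Big(\frac ut,\frac vt\Big).
\]
The function $h$ is continuous, with compact support in some square $(0,L]^2$.
Hence $0\leq S(t)\leq L^2\max h$ for all $t>0$, and the Riemann sum $S(t)$
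tends to $\iint h$ as $t\to\infty$. Since $\sum_d\mob(d)/d^2=6/\pi^2$,
dominated convergence gives
\[
\int F_R\ud\lambda\longrightarrow\frac6{\pi^2}\iint h\ud x\ud y=\nu(g).
\qedhere
\]
\end{proof}

\section{Concluding Remarks.}
Formula \eqref{explicit} agrees with the description of $P_N$ in \cite{SU}. The
special flow used there has roof function $-\ln s$, where $s$ is a
Gauss-distributed function on the base. The limit is the probability, for the
invariant measure of the flow, that $s\in J$ and that the distance $\tau$ to
the roof lies in $(\ln a,\ln b)$. The pair $(s,\tau)$ has density proportional
to $1/(1+s)$ on $\{0<\tau<-\ln s\}$, and setting $y=e^\tau$ gives
\eqref{explicit}.

The entries after $a_{n_R}$ can be included by giving $g$ a third argument
$z\in[0,1]$, evaluated at $\G^n\alpha$ in the $n$th term of \eqref{F}. Lemma
\ref{restart} is unaffected, since $\G^{m+j}\alpha=\G^j\beta$, and in
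\S\ref{counting} one takes $h(x,y)=2\int_0^1g(x,y,z)(y+xz)^{-2}\ud z$. Thus
$(Z_R,\G^{n_R}\alpha)$ has the limiting density $\frac{12}{\pi^2}(y+xz)^{-2}$
on $\Omega\times(0,1)$.

Like the theorem in \cite{SU}, Theorem \ref{main} asserts no rate of
convergence. We do not recover the power-saving error term which Kloosterman
sums give for intervals in \cite{SSU}.

\end{document}
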